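\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Que}[equation]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Explicit minimal surfaces with rapid area growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a minimal surface found by Bonnet in 1855 is a properly immersed plane in $\RR^3$ with exponential area growth. This gives a proof, by a short direct computation, of a theorem of Colding--Mart\'in--Minicozzi.

A second explicit formula gives proper minimal planes in $\RR^3$ whose area grows faster than any prescribed function.
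\end{abstract}

\maketitle

\section{Introduction}

Ossian Bonnet \cite{B} discovered, in 1855, a family of minimal surfaces in $\RR^3$ whose lines of curvature are plane curves. Apart from the plane, the catenoid and Enneper's surface, they are the only minimal surfaces with this property; see \cite[\S175]{N} and \cite{CO}. Each of them is invariant under a translation and is parametrized by trigonometric and hyperbolic functions.

Our concern is the area that a proper minimal surface can have in a large ball. Colding--Minicozzi \cite{CM1} proved that this area grows quadratically when the height over some plane grows sublinearly. In contrast, Colding--Mart\'in--Minicozzi \cite{CMM} proved that there is a complete, proper, simply connected minimal surface immersed in $\RR^3$ whose area in the ball of radius $R$ is at least $C\,\e^{cR}$ for all large $R$. Their surface is the limit of an infinite sequence of deformations. These alternate between the convex-body lemma of Mart\'in--Morales \cite{MM}, which gives properness, and the Riemann--Hilbert method of Alarc\'on--Drinovec Drnov\v sek--Forstneri\v c--L\'opez \cite{ADFL}, which adds area.

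We show that one of Bonnet's surfaces already has all of these properties. The whole proof is in Section~\ref{s:bonnet}. It uses no deformation, approximation or limit, and the only background is that a conformal harmonic immersion is minimal. The surface is classical, but we have not found its area growth recorded in the literature. We bound the area by counting small disks on which the map is controlled and its derivative is large, an idea taken from the example in $\RR^4$ of \cite{CMM}.

The paper \cite{CMM} also obtains Gaussian growth in $\RR^3$, and holomorphic graphs in $\RR^4$ with exponential and Gaussian growth. Section~\ref{s:rapid}, which is independent of the proof in Section~\ref{s:bonnet}, recovers these results and replaces the Gaussian by an arbitrary function. Arbitrarily fast growth was obtained earlier in \cite{CM3} for proper holomorphic disks in $\CC^2$ and for infinite sums of scaled catenoids.

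\section{A proper minimal surface in $\RR^3$ with exponential area growth}
\label{s:bonnet}

\subsection{Overview of the example}

The height of a vertical catenoid grows like the logarithm of the distance to its axis. Hence a catenoid that has been translated horizontally by a large distance $n$ still passes within about $\log n$ of the origin. In an infinite row of equally spaced catenoids, each ball $B_R$ therefore meets only finitely many of them, but this number is exponential in $R$. Bonnet's surface behaves like such a row, joined into a single simply connected surface. This picture is only a guide and is not used in the proof.

\subsection{Some notation}

We write $z=x+iy$, and $B_R$ is the open Euclidean ball of radius $R$ about the origin. A conformal immersion $X:\CC\to\RR^N$ induces a metric $\lambda^2\,|dz|^2$. As in \cite{CMM}, we set
\[
A_X(R)=\int_{X^{-1}(B_R)}\lambda^2\,dx\,dy\,.
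\]

Suppose that $F:\CC\to\CC^3$ is holomorphic and
\begin{equation}\label{e:null}
(F_1')^2+(F_2')^2+(F_3')^2=0\,.
\end{equation}
Then $X=\Re F$ is harmonic and $F'=X_x-i\,X_y$. Thus \eqref{e:null} says that $X_x$ and $X_y$ are orthogonal and have the same length $\lambda$, where $\lambda^2=\frac12\,|F'|^2$. If $\lambda>0$ everywhere, then $X$ is a conformal minimal immersion. This is the Weierstrass representation.

A proper immersion is complete, since an intrinsic Cauchy sequence has bounded image and so lies in a compact set.

\subsection{Exponential area growth}

\begin{Thm}\label{t:main}
Bonnet's surface $X:\CC\to\RR^3$, given by
\[
X(z)=\bigl(x+\sqrt2\,\sin x\,\cosh y,\ \ \sqrt2\,y+\cos x\,\sinh y,\ \ \cos x\,\cosh y\bigr)\,,
\]
is a complete proper conformal minimal immersion. There is a constant $C>0$ so that, for all sufficiently large $R$,
\[
A_X(R)\ge C\,\e^{R/\sqrt2}\,.
\]
\end{Thm}

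\begin{proof}
\emph{Minimality.} The map $X$ is the real part of
\[
F(z)=\bigl(z+\sqrt2\,\sin z,\ -i\,(\sqrt2\,z+\sin z),\ \cos z\bigr)\,,
\]
and \eqref{e:null} is the identity $(1+\sqrt2\,\cos z)^2-(\sqrt2+\cos z)^2+\sin^2z=0$. Moreover,
\begin{align*}
\lambda^2=|X_y|^2&=2\sin^2x\,\sinh^2y+(\sqrt2+\cos x\,\cosh y)^2+\cos^2x\,\sinh^2y\\
&=(\sqrt2\,\cosh y+\cos x)^2\,.
\end{align*}
Hence $\lambda=\sqrt2\,\cosh y+\cos x>0$, and $X$ is a conformal minimal immersion.

\emph{Properness.} Since $|\cos x\,\sinh y|\le|X_3|$, the second coordinate gives $\sqrt2\,|y|\le|X_2|+|X_3|\le\sqrt2\,|X|$. The first coordinate then bounds $x$, so that
\begin{equation}\label{e:proper}
|y|\le|X|\qquad\text{and}\qquad|x|\le|X|+\sqrt2\,\cosh|X|\,.
\end{equation}
Thus $X$ is proper, and therefore complete.

\emph{Area.} For $n=1,2,\dots$, let $x_n=2\pi n-\frac\pi2>4$ and define $y_n>0$ by $\sqrt2\,\cosh y_n=x_n$. Since $\sin x_n=-1$ and $\cos x_n=0$,
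\[
X(x_n+i\,y_n)=(0,\sqrt2\,y_n,0)\,,\qquad\text{where }\ \e^{y_n}<\sqrt2\,x_n<9\,n\,.
\]
Let $D_n$ be the open disk of radius $1/x_n<1/4$ about $x_n+i\,y_n$. These disks are disjoint. On $D_n$, the ratio $\cosh y/\cosh y_n$ lies between $\e^{-1/4}>\frac34$ and $\e^{1/4}<\frac43$, while $|\cos x|<x_n/4$. Consequently,
\[
\frac{x_n}{2}\le\lambda\le2\,x_n\qquad\text{on }D_n\,.
\]
By the lower bound, $\int_{D_n}\lambda^2\ge\pi/4$. By the upper bound, $X(D_n)$ is within distance $2$ of $(0,\sqrt2\,y_n,0)$. So $X(D_n)\subset B_R$ whenever $\sqrt2\,\log(9n)+2\le R$. Adding up the areas of these disks gives
\[
A_X(R)\ge\frac\pi4\,\Bigl\lfloor\frac19\,\e^{(R-2)/\sqrt2}\Bigr\rfloor\,,
\]
which proves the theorem.
\end{proof}

\begin{Rem}\label{r:more}
The same formulas give two further properties. First, \eqref{e:proper} and $\lambda\le3\,\e^{|y|}$ show that $A_X(R)\le C'\,\e^{3R}$, so the growth is no faster than exponential. Second, with the Euclidean Laplacian and gradient,
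\[
\lambda\,\Delta\lambda-|\nabla\lambda|^2=(2\cosh^2y-\cos^2x)-(2\sinh^2y+\sin^2x)=1\,.
\]
The Gauss curvature is therefore $K=-\lambda^{-2}\,\Delta\log\lambda=-\lambda^{-4}$. Since $\lambda\ge\sqrt2-1$, it is negative and bounded.
\end{Rem}

\section{Minimal surfaces with arbitrarily rapid area growth}
\label{s:rapid}

Throughout this section, $\phi:[0,\infty)\to[0,\infty)$ is an arbitrary nondecreasing function. The example in $\RR^3$ is a helicoid whose rate of twisting increases along its axis. Its Weierstrass data are the Gauss map $\e^{ih}$ and the height differential $dz$, with $h$ real on the real axis. Data of this form were used in \cite{CM2} to construct embedded minimal disks in a ball. We take $h$ to be entire with period $2\pi i$, and the periodicity will give properness.

\subsection{A length--area lemma}

The following is the classical length--area argument; cf.\ \cite[Chapter~4]{A} and the use of extremal length in \cite{CMM}.

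\begin{Lem}\label{l:area}
Let $X:\CC\to\RR^N$ be a conformal immersion, and let $k,\delta>0$. Suppose that
\[
\int_0^\delta\lambda(x+iy)\,dy\ge1\qquad\text{for every }x\in[k,k+1]\,.
\]
Then the set $U$ of points at intrinsic distance less than $1$ from the real segment $[k,k+1]$ has area at least $1/\delta$.
\end{Lem}

\begin{proof}
Given $x\in[k,k+1]$, choose $t\in(0,\delta]$ with $\int_0^t\lambda(x+iy)\,dy=1$. The points $x+iy$ with $0\le y<t$ lie in $U$. By the Cauchy--Schwarz inequality, $\int_0^t\lambda^2(x+iy)\,dy\ge1/t\ge1/\delta$. Now integrate in $x$.
\end{proof}

\subsection{Example in $\RR^3$}

Choose positive integers $n_1<n_2<\cdots$ with $n_k\ge\pi\,\phi(k+4)$, and set
\begin{equation}\label{e:h}
h(z)=\sum_{j=1}^\infty n_j\,\e^{n_j\,(z-j)}\,.
\end{equation}
On a half-plane $x\le M$, the terms with $j\ge M+1$ are bounded by $n_j\,\e^{-n_j}$, so the series converges uniformly there. Thus $h$ is entire, has period $2\pi i$, is real on the real axis, and tends to $0$ uniformly as $x\to-\infty$. For $x\ge k$, termwise integration gives
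\begin{equation}\label{e:positive}
\int_0^{\pi/n_k}\Im h(x+iy)\,dy=\sum_{j=1}^\infty\e^{n_j\,(x-j)}\,\Bigl(1-\cos\frac{\pi\,n_j}{n_k}\Bigr)\ge2\,,
\end{equation}
because no term is negative and the term $j=k$ is at least $2$.

\begin{Thm}\label{t:fast}
Let $X=\Re F$, where
\[
F(z)=\int_0^z\bigl(-i\,\cos h(\zeta),\ -i\,\sin h(\zeta),\ 1\bigr)\,d\zeta\,.
\]
Then $X:\CC\to\RR^3$ is a complete proper conformal minimal immersion. For every $R\ge3$, the intrinsic ball of radius $R$ about $0$ has area at least $\phi(R)$. In particular, $A_X(R)\ge\phi(R)$.
\end{Thm}

\begin{proof}
\emph{Minimality.} The identity \eqref{e:null} is clear, and
\[
\lambda^2=\tfrac12\,\bigl(|\cos h|^2+|\sin h|^2+1\bigr)=\cosh^2(\Im h)>0\,.
\]

\emph{Properness.} Since $F'$ is periodic, $F(z+2\pi i)-F(z)$ is constant. Letting $x\to-\infty$ shows that this constant is $2\pi i\,(-i,0,1)$. Hence $X_1-y$ has period $2\pi i$, and so it is bounded on every strip $|x|\le R$. As $X_3=x$, a bound for $|X|$ gives a bound first for $x$ and then for $y$. Thus $X$ is proper and complete.

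\emph{Area.} Let $k=\lfloor R\rfloor-2\ge1$. Since $\lambda=\cosh(\Im h)\ge\Im h$, the inequality \eqref{e:positive} allows us to apply Lemma~\ref{l:area} with $\delta=\pi/n_k$. The set $U$ therefore has area at least $n_k/\pi\ge\phi(R)$. On the real axis $\lambda=1$, so $U$ lies in the intrinsic ball of radius $k+2\le R$ about $0$. Finally, $X$ maps the intrinsic ball of radius $R$ into $B_R$, because $X(0)=0$.
\end{proof}

\subsection{Examples in $\RR^4$}

The same lemma applies to holomorphic graphs. Parts (1) and (2) of the next theorem are due to \cite{CMM}, where a statement like (3) is anticipated.

\begin{Thm}\label{t:R4}
If $h$ is entire, then $X(z)=(z,\sin h(z))$ is a properly embedded stable minimal surface in $\CC^2=\RR^4$. For some $c>0$ and all sufficiently large $R$:
\begin{enumerate}
\item If $h(z)=\e^z$, then $A_X(R)\ge\e^{cR}$.
\item If $h(z)=\e^{z^2}$, then $A_X(R)\ge\e^{cR^2}$.
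\item If $h$ is given by \eqref{e:h}, then $A_X(R)\ge\phi(R)$.
\end{enumerate}
\end{Thm}

\begin{proof}
An entire graph is properly embedded. A complex curve in $\CC^2$ minimizes area by Wirtinger's inequality \cite{W}, and hence is stable.

Let $k=\lfloor R\rfloor-3\ge4$. We claim that in each case there is a $\delta$ so that, for every $x\in[k,k+1]$, some $y\in[0,\delta]$ satisfies $\Im h(x+iy)\ge2$. Recall that $\sin t\ge2t/\pi$ on $[0,\pi/2]$.
\begin{enumerate}
\item Take $y=\delta=\pi\,\e^{-k}$. Then $\Im h=\e^x\sin\delta\ge2$.
\item Take $\delta=2\pi\,\e^{-k^2}$ and $y=\delta/(2x)$. Then $\Im h=\e^{x^2-y^2}\sin\delta\ge\frac12\,\e^{k^2}\sin\delta\ge2$.
\item Take $\delta=\pi/n_k<1$ and use \eqref{e:positive}.
\end{enumerate}
At such a point, $|\sin h(x+iy)|\ge\sinh2>2$. On the other hand, $|\sin h(x)|\le1$ because $h(x)$ is real. So the image of the segment from $x$ to $x+i\delta$ has length at least $1$, and Lemma~\ref{l:area} applies. Since $|X|\le k+2$ on $[k,k+1]$, we have $X(U)\subset B_{k+3}\subset B_R$. Therefore $A_X(R)\ge1/\delta$, which gives all three bounds.
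\end{proof}

\section{Final comments and open questions}

Theorem~\ref{t:main} gives the theorem of \cite{CMM} in $\RR^3$ exactly as it is stated there, with the simply connected Riemann surface equal to $\CC$. The surface built in \cite{CMM} is different, since it is conformally a disk. Thus exponential area growth of a proper simply connected minimal surface occurs for both conformal types.

It is asked in \cite{CMM} whether rapid area growth can be combined with additional control, curvature estimates being one of the possibilities named. By Remark~\ref{r:more}, exponential growth is compatible with a uniform curvature bound. We do not know how far this extends.

\begin{Que}
Can a connected proper minimal surface in $\RR^3$ with bounded curvature have arbitrarily fast extrinsic area growth?
\end{Que}

Our surfaces in $\RR^3$ are not embedded. Indeed, by Meeks--Rosenberg \cite{MR}, a properly embedded simply connected minimal surface in $\RR^3$ is a plane or a helicoid, and these have at most cubic area growth. The following question from \cite{CMM} is therefore about surfaces with nontrivial topology, and it is not addressed here.

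\begin{Que}
Does some properly embedded minimal surface in $\RR^3$ have exponential area growth?
\end{Que}

\end{document}
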